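# Computational Difficulty of the Density of States of the Heisenberg Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the difficulty of computing the density of states for spin-½ chains in which every bond carries the same interaction $aXX+bYY+cZZ$, with a bond-dependent positive strength and no magnetic field. The problem is solvable in polynomial time if $abc=0$. In every other case it is complete for #BQP, and hence for #P. This includes the antiferromagnetic and the ferromagnetic Heisenberg chain. Hardness follows from a stronger statement: the entire spectrum of any spin chain can be reproduced, with controlled multiplicities, as an isolated band of excited states of one of these models.

---

The Heisenberg chain is the basic model of quantum magnetism, and its density of states determines its specific heat and entropy. For uniform couplings it yields to the Bethe ansatz. When the couplings vary from bond to bond, no exact solution is known. It is natural to ask whether such a simple model can already be as hard as a general quantum system.

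Brown, Flammia, and Schuch [1] showed that the density of states of a local Hamiltonian is complete for the quantum counting class #BQP, and that this class is equivalent to #P. Their result holds in one dimension (1D), but there it uses many-level particles with interactions designed to run a circuit [2]. Later work reduced the number of levels to eight, both for ground state energies [3] and for simulating whole spectra [4]. Very recently, Gharibian, Karaiskos, and Rudolph [5] proved that the ground state energy is QMA-complete for a line of qubits with $XYZ$ couplings and local fields. Hardness for a single field-free interaction such as the Heisenberg exchange is known on general graphs and 2D lattices [6,7], but to our knowledge not on a line.

In this Letter, we settle the problem for all chains of the form

$$
H=\sum_{j}J_j\,h_{j,j+1},\qquad h=aXX+bYY+cZZ,\qquad J_j>0, \tag{1}
$$

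where $a,b,c$ are fixed rational numbers. **The density of states is computable in polynomial time if $abc=0$, and it is #BQP-complete otherwise.** Thus two levels per site, one fixed interaction, and one positive number per bond suffice for the full hardness found in Ref. [1].

The usual route to such a result, through ground states, is closed here. After on-site rotations the models (1) are stoquastic, so their ground state energy problem lies in AM [8]. The ground space of the ferromagnetic Heisenberg chain is even known explicitly. We therefore work in the interior of the spectrum. That excited states of stoquastic Hamiltonians can be hard was observed by Jordan, Gosset, and Love [9], for three-body interactions without geometric constraints.

*Counting problems and isolated bands.—* The problem DOS asks for the number of eigenvalues in an interval $[E_1,E_2]$, given that none lies within an inverse-polynomial distance of its endpoints. Starting from an arbitrary chain $G$, we construct a chain (1) that has a band of eigenvalues equal to those of $G$, up to a shift and an inverse-polynomial error. Each eigenvalue appears exactly twice, and wide gaps separate the band from the rest of the spectrum. Any count for $G$ can then be read off from this band.

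The construction is a sequence of perturbation gadgets [10,11]. We apply them to eigenspaces that need not be ground spaces, which lets us select processes by resonance.

*Hardness of the Heisenberg chain.—* Let us first see how a line of two-level systems can imitate an arbitrary many-level particle. Take a finite segment of free fermions. Its modes come in pairs $k,\bar k$ of opposite energy, so all states $|k\rangle$ with exactly one filled pair are degenerate. A weak density interaction scatters one pair into another. We show that its spatial profile can be chosen to produce *any* real symmetric matrix on a suitable set of these states. Neighboring segments meet in only one bond, but virtual excitations let that bond carry an arbitrary interaction.

Such a fermion chain arises as a band of an Ising chain in strong tilted fields. To obtain the Ising chain from the Heisenberg exchange, we use three strongly bound dimers per Ising spin, and excite two of them to triplets. The two triplets bind to a singlet, which can sit on the left or on the right of the cell. Its position is the Ising spin. Tunneling gives the transverse field, detuning gives the longitudinal field, and the mutual polarization of adjacent singlets gives the Ising coupling.

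*Interacting vs. free chains.—* For anisotropic $h$, we use two of the four levels of each dimer, and detune the other two by weakly attaching further spins. Excitations on adjacent dimers then interact at second order, with a strength that is nonzero when $abc\neq0$. This again yields the Ising chain. If instead $abc=0$, the model consists of free fermions [12], and its eigenvalues can be counted by dynamic programming. Full proofs are given in the Supplementary Material.

*Summary and discussion.—* Within the family (1), the density of states is easy at the free-fermion points and as hard as possible everywhere else. Two further results follow from the proof. For $abc\ne0$, deciding whether an energy window contains any eigenvalue is QMA-complete. Also, DOS is #BQP-complete for the Ising chain with transverse and longitudinal fields, and it is easy if either field is absent.

These are worst-case statements. The couplings vary over a polynomial range of very large degree, so we learn nothing about uniform or typical random chains. We also make no claim about ground state degeneracy, the second problem of Ref. [1], which is trivial for the ferromagnetic Heisenberg chain. For the same reason, our construction gives only an excited-state counterpart of the single-interaction 1D simulator asked for in Ref. [4].

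---

# SUPPLEMENTARY MATERIAL

## Counting Problems and Isolated Bands

A *chain* is a nearest-neighbor Hamiltonian on an open line, with sites of constant dimension and polynomially bounded terms.

**Definition 1** (DOS [1])**.** We are given a local Hamiltonian with terms of norm at most 1, energies $E_1<E_2$, and $\Delta\ge1/\mathrm{poly}$. It is promised that no eigenvalue lies within $\Delta/2$ of $E_1$ or $E_2$. The task is to count the eigenvalues in $[E_1,E_2]$, with multiplicity.

We use three results of Ref. [1]: DOS is in #BQP; it is #BQP-hard for chains; and #BQP and #P are equivalent under weakly parsimonious reductions. Such reductions make one oracle call, with polynomial-time pre- and postprocessing. Completeness below refers to them.

**Definition 2** (Embedding)**.** Let $\Lambda\ge\|H\|+1$ and $0<\epsilon\le1$. We say that $H'$ *contains* $H$, with window $\Lambda$, error $\epsilon$, and shift $E$, if $H'-E$ has exactly $\dim H$ eigenvalues in $[-\Lambda,\Lambda]$, and these agree in order with the eigenvalues of $H$ to within $\epsilon$.

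A family of Hamiltonians *embeds* in another if, for every $H$ on $n$ sites and all such $\Lambda,\epsilon$, we can compute a suitable $H'$ and $E$ in time $\mathrm{poly}(n,\Lambda,1/\epsilon)$. We require that $H'$ has $O(n)$ sites and polynomially bounded coefficients.

A constant number of embeddings can be composed. Use window $\Lambda+1$ for the first step, a window larger than $\|H'\|+|E|+\Lambda+1$ for the next, and split the error between them.

Multiples of the identity will be absorbed into $E$ without comment. All coefficients below come from elementary functions and linear algebra of constant size. They can thus be computed to any inverse-polynomial accuracy, which suffices by Weyl's inequality.

The next lemma is the usual second-order estimate [10,11], stated for an eigenvalue anywhere in the spectrum.

**Lemma 3.** *Let $P$ project onto the kernel of a Hermitian $H_0$ whose other eigenvalues have modulus at least $\gamma$. Let $R$ be the pseudoinverse of $H_0$, and let $V$ be Hermitian with $v=\|V\|\le\gamma/4$. Then $H_0+V$ has exactly $\operatorname{rank}P$ eigenvalues in $[-\gamma/2,\gamma/2]$. They agree in order, to within $4v^3/\gamma^2$, with those of*

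$$H_{\rm eff}=PVP-PVRVP\quad\text{on the range of }P.$$

**Proof.** By Weyl's inequality, $\operatorname{rank}P$ eigenvalues lie in $[-v,v]$ and the others have modulus at least $3\gamma/4$. Let $z$ be the $k$th of the former, and let $A$ be the compression of $H_0+V-z$ to the complement of $P$. Then $A$ is invertible and has as many negative eigenvalues as $H_0$. Moreover, $\|A^{-1}\|\le2/\gamma$ and $\|A^{-1}-R\|\le4v/\gamma^2$.

The inertia of $H_0+V-z$ is the sum of the inertias of $A$ and of the Schur complement $PVP-z-PVA^{-1}VP$. Hence the $k$th eigenvalue of the Schur complement is zero. It differs from $H_{\rm eff}-z$ by at most $4v^3/\gamma^2$ in norm, which proves the claim. □

For $\gamma\ge1/\mathrm{poly}$ and polynomially large $\lambda$, two special cases give embeddings:

- **(I)** $\lambda H_0+V$ contains $PVP$, with error $\mathrm{poly}/\lambda$.
- **(II)** If $PV_1P=0$, then $\lambda H_0+\sqrt\lambda\,V_1+V_2$ contains $PV_2P-PV_1RV_1P$, with error $\mathrm{poly}/\sqrt\lambda$.

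## The Complexity of the Density of States

**Theorem 4.** *Fix rational $a,b,c$ with $abc\ne0$. For chains $G$ of any fixed local dimension, $G\oplus G$ embeds in the family (1).*

**Proof.** Conjugating every second spin by a Pauli matrix flips two of the signs of $a,b,c$. Replacing $G$ by $-G$ and negating the result flips all three. Global rotations permute them. We may therefore assume that $a,b,c>0$ and that

$$a=b=c,\qquad\text{or}\qquad a\le b<c,\qquad\text{or}\qquad a=b>c.$$

Lemmas 6 and 7 below embed $G\oplus G$ in a fermion chain $H_F^\circ$. In the first case, Lemmas 8 and 9 embed $H_F^\circ$ in (1). In the other two cases, Lemma 10 does so. □

**Theorem 5.** *If $abc\neq0$, then DOS for the family (1) is #BQP-complete and #P-complete. Deciding whether there is an eigenvalue in $[E_1,E_2]$, or none within a given inverse-polynomial distance of this interval, is QMA-complete.*

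**Proof.** Take a DOS instance for a chain $G$. Apply Theorem 4 with $\epsilon=\min(1,\Delta/8)$ and $\Lambda=\|G\|+|E_1|+|E_2|+\Delta+1$, where any polynomial upper bound may replace $\|G\|$. The interval $[E+E_1,E+E_2]$ then holds exactly twice the original count, and the promise holds with $\Delta/2$ in place of $\Delta$. Dividing by a polynomial normalizes the terms. Completeness now follows from the three results of Ref. [1].

The decision problem is in QMA by phase estimation. For hardness, start from the QMA-complete ground state energy problem for chains [3]. Choose an interval that extends from below the band to its shifted lower threshold plus $\epsilon$. □

The remaining five lemmas supply the steps of Theorem 4.

**Lemma 6.** *$G\oplus G$ embeds in chains of the form*

$$H_D=\sum_iO_i+\sum_iD_i\otimes D_{i+1},$$

*where $O_i$ and $D_i$ are real symmetric matrices of a constant size $d$, acting on site $i$.*

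**Proof.** We first make the chain real, as in Ref. [7]. Add a qubit to each site. Write each term as $A+\mathrm iB$ with $A,B$ real, and replace it by $A+B\otimes\mathrm iY_i$, where $i$ is a site of that term. Add $\lambda\sum_i(1-Y_iY_{i+1})$. All $Y_i$ are conserved. The two unpenalized sectors carry $G$ and its complex conjugate, which have the same spectrum.

Each coupling is now a sum of products of two real symmetric matrices and products of two real antisymmetric matrices. We remove the latter by a variant of the $YY$ gadget of Ref. [13]. Antisymmetric matrices are spanned by commutators of symmetric ones, so it suffices to generate $-\frac12[S,T]\otimes[S',T']$ for real symmetric $S,T,S',T'$.

For each such term, add a qubit to the left site. Use (II), with $|1\rangle\langle1|$ on this qubit in $H_0$ and $X\otimes(S\otimes S'+T\otimes T')$ in $V_1$. The second-order term is

$$-S^2\otimes S'^2-T^2\otimes T'^2-\tfrac12\{S,T\}\otimes\{S',T'\}-\tfrac12[S,T]\otimes[S',T'].$$

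The first three terms are products of symmetric matrices, and we cancel them in $V_2$.

The couplings can now be written as $-\sum_{s=1}^rQ_{i,s}\otimes Q_{i+1,s}$, with $r$ constant and $Q_{i,s}$ real symmetric. The same matrices $Q_{i,s}$ can serve both bonds of site $i$: give the bond $(i,i+1)$ one of three disjoint sets of indices $s$, according to $i\bmod3$, and set the unused matrices to zero.

The $r\times r$ matrix $\mathcal C_{kk'}=1/(k+k')$ is positive definite, being the Gram matrix of the functions $t^{k-1/2}$ on $[0,1]$. Put

$$A_{i,k}=\nu\mathbb 1+\sum_s(\mathcal C^{-1/2})_{ks}\,Q_{i,s},$$

with $\nu$ so large that all $A_{i,k}\ge\mathbb 1$. Add to each site a register with states $|0\rangle,\dots,|r\rangle$, and let $H_0$ give energy $k$ to $|k\rangle$. Take $V_1=\sum_iD_i\otimes D_{i+1}$ with

$$D_i=\sum_{k=1}^rA_{i,k}^{1/2}\otimes\big(|k\rangle\langle0|+|0\rangle\langle k|\big).$$

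A bond excites both of its registers, and only the same bond can return both to $|0\rangle$. Its second-order term is therefore $-\sum_{kk'}\mathcal C_{kk'}A_{i,k}\otimes A_{i+1,k'}$. This equals $-\sum_sQ_{i,s}\otimes Q_{i+1,s}$ plus on-site terms, which we correct in $V_2$. Absorbing $\lambda^{1/4}$ into $D_i$ gives the stated form. □

Next, consider spinless fermions $\psi_{i,j}$ on $n$ consecutive segments of constant length $m$, with no hopping between segments:

$$
H_F=\tau\sum_{i}\sum_{j<m}\big(\psi_{i,j}^\dagger\psi_{i,j+1}+\text{h.c.}\big)+\sum_{i,j}\mu_{i,j}\,n_{i,j}+\sum_{i,j}U_{i,j}\,n_{i,j}n_{i,j+1}.
$$

Here $n_{i,m+1}$ means $n_{i+1,1}$, and this term is omitted for the last segment. Let $\mathcal N_i$ be the particle number of segment $i$. Set $f_i=1$ for odd $i$ and $f_i=2$ for even $i$. We write $H_F^\circ$ for the restriction of $H_F$ to the space $\sum_if_i(\mathcal N_i-2)=0$.

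**Lemma 7.** *$H_D$ embeds in $H_F^\circ$.*

**Proof.** Let $\mathcal K=\{1,4,\dots,4^{2d-1}\}$. Fix a prime $p>4^{2d}+2$, and set $m=p-1$ and $\theta=\pi/p$. The hopping term of a segment has modes $\eta_q=\sum_ju_q(j)\psi_j$ with

$$u_q(j)=\sqrt{2/p}\,\sin(qj\theta)$$

and energies $2\tau\cos q\theta$. For $k<p/2$, the mode $\bar k=p-k$ has the opposite energy, and $u_{\bar k}(j)=(-1)^{j+1}u_k(j)$. Define

$$N_k=\eta_k^\dagger\eta_k+\eta_{\bar k}^\dagger\eta_{\bar k},\qquad M_k=\eta_k^\dagger\eta_k-\eta_{\bar k}^\dagger\eta_{\bar k},\qquad\pi_k=\eta_k\eta_{\bar k}.$$

We apply (I) four times, at decreasing energy scales. The resulting subspaces are nested, so each term need only be compressed to the subspace selected before it.

*First scale: hopping.* Up to signs, the numbers $2\cos k\theta$ with $k<p/2$ are the numbers $\zeta^s+\zeta^{-s}$ with $1\le s<p/2$, where $\zeta=e^{2\pi\mathrm i/p}$. They are therefore linearly independent over $\mathbb Q$.

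Every eigenvalue of the hopping term, divided by $\tau$, is an algebraic integer of degree less than $p$ whose conjugates have modulus at most $pn$. If it is nonzero, the product of its conjugates is a nonzero integer, so its modulus is at least $(pn)^{-p}=1/\mathrm{poly}(n)$. We may thus compress to the kernel of the hopping term. Only those monomials in the $\eta_q,\eta_q^\dagger$ that conserve energy survive.

*Second scale: unused modes.* The operator $n_j$ compresses to $\sum_{k<p/2}u_k(j)^2N_k$. The functions $p\,u_k(j)^2=1-\cos(2\pi kj/p)$ are linearly independent. Hence the $\mu_{i,j}$ can produce any linear combination of the $N_k$ in each segment. We use $\sum_{k\notin\mathcal K}N_k$ as a penalty, which empties all other pairs of modes.

*Third scale: one pair per segment.* We have $n_jn_{j+1}=(\psi_j\psi_{j+1})^\dagger\psi_j\psi_{j+1}$, and

$$\psi_j\psi_{j+1}=\sum_{q<q'}\big[u_q(j)u_{q'}(j+1)-u_{q'}(j)u_q(j+1)\big]\eta_q\eta_{q'}.$$

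By the linear independence over $\mathbb Q$, two different pairs of modes have the same total energy only if both are of the form $\{k,\bar k\}$. Therefore $n_jn_{j+1}$ compresses to

$$
\sum_k4y_k^2\,\pi_k^\dagger\pi_k+\sum_{k<k'}\Big[z_{kk'}N_kN_{k'}+y_ky_{k'}\big(4\pi_k^\dagger\pi_{k'}+4\pi_{k'}^\dagger\pi_k-2M_kM_{k'}\big)\Big], \tag{2}
$$

where $k,k'\in\mathcal K$ and

$$y_k=u_k(j)u_k(j+1),\qquad z_{kk'}=u_k(j)^2u_{k'}(j+1)^2+u_{k'}(j)^2u_k(j+1)^2.$$

We claim that $y_k^2$, $y_ky_{k'}$, and $z_{kk'}$ are linearly independent functions of $j$. Put $t=(2j+1)\theta$, so that $p\,y_k=\cos k\theta-\cos kt$. Modulo the span of $1$ and the $\cos kt$ with $k\in\mathcal K$,

$$
\begin{aligned}
p^2y_k^2&\equiv\tfrac12\cos2kt,\\
p^2y_ky_{k'}&\equiv\tfrac12\cos[(k'+k)t]+\tfrac12\cos[(k'-k)t],\\
p^2z_{kk'}&\equiv\cos[(k'-k)\theta]\cos[(k'+k)t]+\cos[(k'+k)\theta]\cos[(k'-k)t].
\end{aligned}
$$

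The frequencies $0,k,2k,k'\pm k$ are all distinct, as their base-4 expansions show. The corresponding cosines are polynomials in $\cos t$ of distinct degrees, each less than $(p-1)/2$. Since $\cos t$ takes $(p-1)/2$ distinct values for $1\le j\le(p-1)/2$, these cosines are linearly independent. Finally, $\cos[(k'-k)\theta]\neq\cos[(k'+k)\theta]$, so the last two lines are independent for each pair $k<k'$. This proves the claim.

Thus the $U_{i,j}$ can give arbitrary real coefficients to the three kinds of operators in Eq. (2). (Ref. [5] also uses linear independence of compressed diagonal terms, in a different encoding.) Because $N_k^2=N_k+2\pi_k^\dagger\pi_k$, we can realize in each segment the penalty

$$\Big(\sum_kN_k-2\Big)^2+\sum_{k<k'}N_kN_{k'}.$$

It has gap at least 1. Its kernel is spanned by the $2d$ states $|k\rangle=\pi_k^\dagger|\mathrm{vac}\rangle$. All products of such states satisfy the earlier constraints, including $\mathcal N_i=2$.

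On these states $M_k=0$ and $\pi_k^\dagger\pi_{k'}=|k\rangle\langle k'|$. Hence any real symmetric on-site matrix is available. The bond between two segments compresses to $U_{i,m}\,L\otimes L$, where $L$ is diagonal with the distinct entries $(4/p)\sin^2k\theta$.

*Fourth scale: shaping the bond.* Order the entries of $L$ as $L_1<\dots<L_{2d}$, and let $L_*=(L_d+L_{d+1})/2$. Choose $\chi\ge1/\mathrm{poly}$ such that $\chi\|D_i\|<L_{d+1}-L_*$ for all $i$.

Let $\delta$ be the $s$th eigenvalue of $D_i$. The span of the $s$th and $(d+s)$th basis states contains a real unit vector on which $L$ has expectation $L_*+\chi\delta$. Identify this vector with the $s$th eigenvector of $D_i$. These $d$ vectors have disjoint supports, so $L$ compresses to $L_*+\chi D_i$ on their span. We penalize the complement by an on-site term and set $U_{i,m}=\chi^{-2}$. This gives $D_i\otimes D_{i+1}$ plus on-site terms, and a last on-site matrix turns the latter into $O_i$. □

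**Lemma 8.** *$H_F^\circ$ embeds in the Ising chain*

$$H_I=\sum_l\big(\Gamma_lX_l+B_lZ_l\big)+\sum_lC_lZ_lZ_{l+1}.$$

*We may take $H_I=\omega F+H_I'$ for every sufficiently large $\omega$, where $F$ is a sum of on-site terms with eigenvalues $\pm\frac12$ or $\pm1$, and $H_I'$ does not depend on $\omega$. Also, $|\Gamma_l|\ge\omega/\mathrm{poly}$, with a polynomial independent of $\omega$.*

**Proof.** Label the fermion sites by $l$ along the line, and let $f_l$ be the value of $f$ for the segment containing $l$. By a negligible change, assume $|U_l|\ge1/\mathrm{poly}$. Put

$$\sigma_l=\cos\varphi_l\,Z_l+\sin\varphi_l\,X_l,\qquad F=\tfrac12\sum_lf_l\sigma_l,\qquad H_I'=\sum_lC_lZ_lZ_{l+1}+\sum_l\nu_l\sigma_l,$$

and identify $\sigma_l$ with $2n_l-1$. The space on which $H_F^\circ$ acts is then an eigenspace of $F$, isolated by a gap of at least 1.

We have $Z_l=\cos\varphi_l\,\sigma_l+\sin\varphi_l\,\sigma_l'$, where $\sigma'_l$ flips $n_l$. On this eigenspace, $Z_lZ_{l+1}$ therefore compresses to $\cos\varphi_l\cos\varphi_{l+1}\,\sigma_l\sigma_{l+1}$ plus a hopping term. The hopping amplitude is $\sin\varphi_l\sin\varphi_{l+1}$ inside a segment. It vanishes between segments, where $f_l\ne f_{l+1}$. By the Jordan–Wigner transformation, this is fermionic hopping.

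Set $\varphi=\pi/4$ on the first site of each segment, and determine the other angles in $(0,\pi)$ from

$$\cot\varphi_l\cot\varphi_{l+1}=U_l/4\tau.$$

Segments have constant length, so all sines and cosines have modulus at least $1/\mathrm{poly}$. The choice $C_l=U_l/(4\cos\varphi_l\cos\varphi_{l+1})$ now reproduces both $U_l$ and $\tau$. The $\nu_l$ fix the chemical potentials, and (I) with $\lambda=\omega$ completes the proof. □

Conjugating by on-site Pauli matrices lets us prescribe the sign of every $\Gamma_l$ and every $C_l$. We use this freedom in the next two proofs.

**Lemma 9.** *Every Ising chain $H_I$ embeds in the antiferromagnetic Heisenberg chain, with six spins per site.*

**Proof.** Assume $\Gamma_l<0<C_l$, all of modulus at least $1/\mathrm{poly}$. Cell $l$ consists of three dimers $(l,1),(l,2),(l,3)$. For a dimer with spins $\mathbf s,\mathbf s'$, let $n=\mathbf s\cdot\mathbf s'+\frac34$ be the triplet projector and $\mathbf S=\mathbf s+\mathbf s'$ the total spin.

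*Step 1: mobile triplets.* Give a dimer of cell $l$ the coupling $\Omega f_l+\mu$, where $f_l$ alternates between 1 and 2 from cell to cell. Join the dimers by couplings $4K$ inside a cell and $4W_l$ between cells. Apply (I), with $\lambda=\Omega$, to the eigenspace $\sum_lf_l(n_{l1}+n_{l2}+n_{l3}-2)=0$. For large $\Omega$, all couplings are positive.

As in the bond-operator formalism [14], the two spins of a dimer are $(\mathbf S\pm\mathbf D)/2$. Here $D^\alpha=|t_\alpha\rangle\langle s|+|s\rangle\langle t_\alpha|$ connects the singlet $|s\rangle$ to the triplet state $|t_\alpha\rangle=\sigma_1^\alpha|s\rangle$. Keeping the terms that conserve energy gives

$$
\sum\mu\,n+K\sum_l\big(\mathbf S_{l1}\cdot\mathbf S_{l2}+\mathbf S_{l2}\cdot\mathbf S_{l3}-T_l\big)+\sum_lW_l\,\mathbf S_{l3}\cdot\mathbf S_{l+1,1}.
$$

The operator $T_l$ is the sum of all moves of a triplet to an adjacent singlet dimer of cell $l$, preserving its spin state. We choose

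$$\mu_{l2}=-K^2/|\Gamma_l|,\qquad\mu_{l1}=\tfrac32K+\beta_l,\qquad\mu_{l3}=\tfrac32K-\beta_l,\qquad W_l=\sqrt{6KC_l},$$

with $K$ large and $\beta_l=B_l-C_l+C_{l-1}$. Missing couplings at the ends count as zero.

*Step 2: pinning the middle triplet.* Apply Lemma 3 with $H_0=\sum_l|\mu_{l2}|(1-n_{l2})$. Here $v=O(nK)$ and $\gamma\ge K^2/\mathrm{poly}$, so the error is $\mathrm{poly}/K$. Only $T_l$ changes $n_{l2}$. Its second-order contribution is $\Gamma_l\Theta_l$, where $\Theta_l$ is the compression of $T_l^2$ to $n_{l2}=1$. Up to a constant, the effective Hamiltonian is

$$K\sum_lA_l+\sqrt K\sum_l\sqrt{6C_l}\;\mathbf S_{l3}\cdot\mathbf S_{l+1,1}+\sum_l\big[\Gamma_l\Theta_l+\beta_l(n_{l1}-n_{l3})\big],$$

where

$$A_l=\mathbf S_{l1}\cdot\mathbf S_{l2}+\mathbf S_{l2}\cdot\mathbf S_{l3}+\tfrac32(n_{l1}+n_{l3})+\tfrac12.$$

*Step 3: binding.* With no outer triplet, $A_l=\frac12$. With one, $A_l$ equals $0$, $1$, or $3$ for total spin $0$, $1$, or $2$. With two, $\mathbf S_{l2}\cdot(\mathbf S_{l1}+\mathbf S_{l3})\ge-3$ gives $A_l\ge\frac12$. The kernel of $A_l$ is thus spanned by two states: a singlet pair of triplets on dimers 1,2, and the same pair on dimers 2,3. Call them $|\!\uparrow\rangle$ and $|\!\downarrow\rangle$. All their products lie in the eigenspace of Step 1.

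On this kernel, $n_{l1}-n_{l3}=Z_l$. Also $\Theta_l=1+X_l$, since $T_l$ takes both states to the same singlet pair on dimers 1,3.

Now apply (II). The bond $\mathbf S_{l3}\cdot\mathbf S_{l+1,1}$ annihilates every kernel state unless the two cells are in $|\!\downarrow\uparrow\rangle$. In that case it raises both pairs to total spin 1, at energy 2. The resulting vector has squared norm $3\cdot(2/3)^2=4/3$. No other bond returns both pairs to singlets. The second-order term is therefore

$$-6C_l\cdot\tfrac43\cdot\tfrac12\;n_{l3}\,n_{l+1,1}=-C_l(1-Z_l)(1+Z_{l+1}).$$

With our choice of $\beta_l$, the total is $H_I$ up to a constant. □

**Lemma 10.** *Let $a,b,c>0$ be rational, with $a\le b<c$ or $a=b>c$. Then $H_F^\circ$ embeds in the family (1).*

**Proof.** Write $(a_x,a_y,a_z)=(a,b,c)$. A dimer with Hamiltonian $h$ has the ground state $|s\rangle$. Its states $|t_x\rangle,|t_y\rangle,|t_z\rangle$ have excitation energies

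$$e_x=2(b+c),\qquad e_y=2(a+c),\qquad e_z=2(a+b).$$

We want to use only $|s\rangle$ and $|t_z\rangle$. Since these energies are commensurate, we must first detune the other two levels.

*Step 1: dressed spins.* Consider three spins with Hamiltonian $\kappa h_{12}+h_{23}$, for small $\kappa>0$. For $\mu\in\{0,x,y,z\}$, define the isometries $E_\mu\phi=\sigma_1^\mu\sigma_2^\mu(\phi\otimes|s\rangle_{23})$, which have orthogonal ranges. The Hamiltonian acts on the label $\mu$ alone, by a real symmetric matrix. Its ground space is thus a doublet with a constant gap. This doublet is the range of $\sum_\mu w_\mu E_\mu$, with $w$ a real unit vector and $w_\alpha=-\kappa a_\alpha/e_\alpha+O(\kappa^2)$.

On the doublet, with $\{\alpha,\beta,\gamma\}=\{x,y,z\}$, the end spins compress as

$$\sigma_1^\alpha\mapsto(1-2w_\beta^2-2w_\gamma^2)\,\sigma^\alpha,\qquad\sigma_3^\alpha\mapsto\big(2\kappa a_\alpha/e_\alpha+O(\kappa^2)\big)\,\sigma^\alpha.$$

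Arrange strongly coupled blocks with alternating orientation, $(321)(123)(321)(123)\cdots$, and apply (I). We obtain a chain of effective spins with arbitrary positive bond strengths and two alternating interactions. Bonds joining spins 3 have positive coefficients $a'_\alpha=\Theta(\kappa^2)$; we call them *links*. Bonds joining spins 1 form *dimers*. Up to a common factor, their coefficients are

$$\tilde a_\alpha=a_\alpha\big(1+\kappa^2q_\alpha+O(\kappa^3)\big),\qquad q_\alpha=\Big(\frac{a_\alpha}{a+b+c-a_\alpha}\Big)^2.$$

Let $\tilde e_\alpha$ be the excitation energies of these dimers, and let $\bar q_{\alpha\beta}=(a_\alpha q_\alpha+a_\beta q_\beta)/(a_\alpha+a_\beta)$. Then

$$\frac{\tilde e_x}{\tilde e_z}=\frac{e_x}{e_z}\Big[1+\kappa^2(\bar q_{yz}-\bar q_{xy})+O(\kappa^3)\Big],\qquad\frac{\tilde e_y}{\tilde e_z}=\frac{e_y}{e_z}\Big[1+\kappa^2(\bar q_{xz}-\bar q_{xy})+O(\kappa^3)\Big].$$

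The $q_\alpha$ are ordered like the $a_\alpha$. Both corrections are therefore strictly positive if $a\le b<c$, and both are strictly negative if $a=b>c$. From now on we normalize $\tilde e_z=1$.

*Step 2: an isolated band.* Take the Ising chain of Lemma 8 and use two dimers for each site $l$. Give both the strength $\Omega g_l$, where $g_l$ alternates between 1 and an integer $g\in\{2,3\}$ chosen below. This defines $H_0$, with energies measured from the all-singlet state.

Let $r$ be a common denominator of $e_x/e_z$ and $e_y/e_z$. In units of $\Omega$, a state containing any $t_x$ or $t_y$ has an energy in $\mathbb Z/r$ plus an offset. The contributions to the offset all have the same sign, so its modulus lies between $c_1\kappa^2$ and $c_2n\kappa^2$, for constants $c_1,c_2>0$. Choose $\kappa^2$ to be a small constant times $1/n$, so that the offset is less than $1/(2r)$ in modulus.

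The eigenspace with energy $\Omega\sum_lg_l$ then involves only $s$ and $t_z$, and it is isolated by $\gamma\ge c_1\kappa^2\Omega$. Write $n=0,1$ for these two states of a dimer. The perturbation $V$ consists of the links and of small changes in the dimer strengths.

*Step 3: the effective Hamiltonian.* The changes in dimer strength commute with $H_0$. They contribute arbitrary terms linear in the $n$'s. A link of strength $w$ inside cell $l$ contributes $-a_z'wT_l$ at first order, where $T_l$ moves the excitation between the two dimers. A link between cells contributes nothing at first order, since $g\neq1$.

At second order, two different links do not combine. To return to the states $s,t_z$, both would have to act through $ZZ$. If the links are adjacent, they flip two dimers of different strengths, which does not conserve energy. If they are disjoint and conserve energy together, their two orderings have opposite denominators and cancel, or are both removed by the pseudoinverse.

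A single link can act once through $XX$ and once through $YY$. This flips both dimers. It survives only inside a cell, where it adds $O(w^2/\Omega)\,T_l$ with a real coefficient.

All remaining terms are diagonal. Acting with $\sigma^\alpha$ changes the energy of $s$ by $\varepsilon_\alpha$ and that of $t_z$ by $\varepsilon'_\alpha$, where

$$\varepsilon_\alpha=\tilde e_\alpha,\qquad\varepsilon'_x=\tilde e_y-\tilde e_z,\qquad\varepsilon'_y=\tilde e_x-\tilde e_z,\qquad\varepsilon'_z=-\tilde e_z.$$

For a link between dimers of strengths $\Omega J$ and $\Omega J'$, the coefficient of $nn'$ is $u(J,J')\,w^2/\Omega$, with

$$u=-\sum_\alpha a_\alpha'^2\Big[\frac1{(J+J')\varepsilon_\alpha}+\frac1{(J+J')\varepsilon_\alpha'}-\frac1{J\varepsilon_\alpha+J'\varepsilon_\alpha'}-\frac1{J\varepsilon_\alpha'+J'\varepsilon_\alpha}\Big].$$

For $\alpha=z$ the terms cancel in pairs, the last two being omitted if $J=J'$. Hence

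$$u=-\sum_{\alpha=x,y}a_\alpha'^2\,\frac{JJ'(\varepsilon_\alpha+\varepsilon'_\alpha)(\varepsilon_\alpha-\varepsilon'_\alpha)^2}{(J+J')\,\varepsilon_\alpha\varepsilon'_\alpha\,(J\varepsilon_\alpha+J'\varepsilon'_\alpha)(J\varepsilon'_\alpha+J'\varepsilon_\alpha)}.$$

At $\kappa=0$, up to normalization, $(\varepsilon_x,\varepsilon'_x)=(c+b,\,c-b)$ and $(\varepsilon_y,\varepsilon'_y)=(c+a,\,c-a)$. If $a\le b<c$, both fractions are positive, and we take $g=2$. If $a=b>c$, the two fractions coincide. They are finite and nonzero for $J=J'$, and also for $\{J,J'\}=\{1,g\}$ once we choose $g\ne(a+c)/(a-c)$. By continuity, $|u|=\Theta(\kappa^4)$ on every link. Since $u(g,g)=u(1,1)/g$, its sign is the same inside all cells.

*Step 4: choice of parameters.* Set $\Omega=\omega^2/\xi$, with $\xi$ and then $\omega$ large. Fix the signs of $\Gamma_l$ and $C_l$ as needed. Choose the link inside cell $l$ so that the total coefficient of $T_l$ is $\Gamma_l$. This is a quadratic equation with a positive solution $w=(1+o(1))|\Gamma_l|/a_z'$ as $\omega\to\infty$.

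That link also generates $\xi_l\,n_{l1}n_{l2}$. The $\xi_l$ all have the same sign, and $|\xi_l|/\xi$ lies between $1/\mathrm{poly}$ and $\mathrm{poly}$, independently of $\xi$ and $\omega$. Choosing the links between cells and the linear terms appropriately, we obtain

$$
H_{\rm eff}=\sum_l\Big[\Gamma_lT_l+B_l(n_{l1}-n_{l2})+\tfrac12\xi_l(n_{l1}+n_{l2}-1)^2+C_l(1-2n_{l2})(2n_{l+1,1}-1)\Big].
$$

We have $\|V\|\le\omega\cdot\mathrm{poly}$. The error in Lemma 3 is thus $\mathrm{poly}\cdot\xi^2/\omega$, and all dimer strengths stay positive.

$H_{\rm eff}$ conserves the number of excitations in each cell. In the sector with one excitation per cell, it equals $H_I$, with $X_l=T_l$ and $Z_l=n_{l1}-n_{l2}$. By Lemma 8, the desired band lies within a distance $\rho$ of a point of $\omega\mathbb Z/2$. Here $\rho$ is a polynomial independent of $\xi$ and $\omega$, which we take to include the window and the norms of all terms other than $\omega F$ and the $\xi_l$.

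In any other sector, some cells hold zero or two excitations, and their field terms vanish. Every eigenvalue then lies within $\rho$ of a point of $\omega\mathbb Z/2+\frac12\sum'\xi_l$, where the sum runs over those cells. Choose $\xi$ so that $\min_l|\xi_l|>8\rho$, and then $\omega>2\sum_l|\xi_l|$. These eigenvalues then lie outside the window, which completes the proof. □

## Interacting vs. Free Chains

Lemmas 6–8 and the proof of Theorem 5 also show that DOS is #BQP-complete for the Ising chain $H_I$. We finish with the easy cases, where a standard argument applies.

**Theorem 11.** *DOS is solvable in polynomial time for the family (1) if $abc=0$, and for $H_I$ if all $B_l=0$ or all $\Gamma_l=0$.*

**Proof.** Consider $N$ spins. If $abc=0$, rotate so that $c=0$. Then the Jordan–Wigner transformation makes the Hamiltonian quadratic [12], and the same holds for $H_I$ with $B_l=0$. The eigenvalues are the $2^N$ sums $\sum_{k=1}^N\pm\varepsilon_k$, where the $\varepsilon_k$ are found by diagonalizing a $2N\times2N$ matrix.

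Approximate each $\varepsilon_k$, to within $\delta=\Delta/(4N)$, by an integer multiple $m_k\delta$. Every eigenvalue moves by at most $\Delta/4$, so by the promise none crosses $E_1$ or $E_2$. The answer is a sum of coefficients of $\prod_k(x^{m_k}+x^{-m_k})$. The $m_k$ are polynomially bounded, so this product can be expanded in polynomial time.

If all $\Gamma_l=0$, the chain is classical. Round its coefficients in the same way, with $\delta=\Delta/(8N)$. Then count configurations site by site, recording the last spin and the accumulated energy. □

Theorems 5 and 11 together give the classification stated in the main text.
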